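\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbb{CP}}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Four-manifolds, round spheres, and systolic freedom]
{Four-manifolds, products of round spheres, and systolic freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of M.~Katz and A.~Suciu that
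compact, orientable, smooth $4$-manifolds are $2$-systolically free
over the integers, torsion classes included.  The metrics are pulled
back, by explicit maps, from the product of two round spheres of areas
$1$ and $1/k$.  The lower bound for the systole comes from the fact
that a multiple of $k$ smaller than $k$ in absolute value is zero.
Neither twisted metrics nor homotopy theory are needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The aim of this note is to give an elementary proof of the following
result of M.~Katz and A.~Suciu \cite[Theorem~1.1]{KS1}.  The proof is
completed in \S\ref{sec:torsion}.

\begin{theorem}
\label{thm:main}
Let $X$ be a compact, orientable, smooth $4$-manifold, and let
$\epsilon>0$.  Then $X$ carries a smooth Riemannian metric of volume
less than $\epsilon$, for which every integer $2$-cycle of area less
than $1$ is zero in $H_2(X;\Z)$.  This applies in particular to closed,
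orientable, immersed surfaces.
\end{theorem}

One says that $X$ is \emph{$2$-systolically free}: its volume puts no
upper bound on the least area of a homologically non-trivial surface.

The proof in \cite{KS1} transports freedom along a chain of spaces.  It
starts from twisted metrics on $S^1\times S^2$, and passes through
$T^2\times S^2$, $S^2\times S^2$, $\CP^2$ and a skeleton of
$K(\Z^b,2)$.  The steps use Whitehead products, long cylinders
controlled by the coarea and isoperimetric inequalities, and the
smoothing of simplicial metrics.

Our observation is that no initial example of freedom is required.  A
product of two round spheres is enough, provided one maps to it from a
neighborhood of a surface whose homology class is highly divisible.
All maps are smooth and given by formulas, and the only analysis is one
averaging argument.  From topology we use Poincar\'e duality,
transversality, and the classification of oriented plane bundles over a
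surface by their Euler number.

\begin{remark}
The paper \cite{KS1} also has results in higher dimensions, modulo
torsion.  These were subsumed by \cite{KS2}, and are not our subject
here.
\end{remark}

Here is the plan.  In \S\ref{sec:history}, we review earlier work, fix
terminology, and explain the idea.  In \S\ref{sec:pull}, we prove a
pullback lemma.  We apply it in \S\ref{sec:modtors} to obtain freedom
modulo torsion, and again in \S\ref{sec:torsion} to take care of
torsion.  Appendix~\ref{sec:tubes} recalls a standard fact on making
surfaces disjoint.

\section{History and definitions}
\label{sec:history}

\subsection{Earlier work}
The first example of systolic freedom was found by M.~Gromov, on
$S^1\times S^3$ (see \cite{Ber}).  L.~B\'erard Bergery and Katz
\cite{BeK} gave one on $S^1\times S^2$, using the Heisenberg group.
I.~Babenko and Katz \cite{BaK} localized that construction, and reduced
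the freedom of simply connected $4$-manifolds to that of
$S^2\times S^2$.  Katz and Suciu \cite{KS1} then proved
Theorem~\ref{thm:main}.  Later, M.~Freedman \cite{Fr} found metrics on
$S^1\times S^2$ which are free even over $\Z_2$.  For a survey, see
\cite[\S4]{CK}.  To our knowledge, every earlier route to
Theorem~\ref{thm:main} starts from such a twisted family of metrics in
dimension~$3$.

Several of our ingredients come from this literature.  Pulling back a
metric from a space with extra cells of positive codimension goes back
to \cite{Ba} and \cite[\S6]{BaK}.  Lemma~\ref{lem:pull} is a smooth
substitute for that technique.  Its proof, an average over centers of
radial projection, is the device familiar from the Federer--Fleming
deformation theorem \cite{FF}.  The comparison of the intersection form
with a diagonal one is in \cite[\S6]{BaK}.  The removal of torsion by
surgery on curves is the idea of \cite[\S7.2]{KS1}.

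The closest precedent for our main construction is the map from $\CP^2$
to $S^2\times S^2$ with a $3$-cell attached along the diagonal
\cite[\S8.1]{KS1}.  There, $S^2\times S^2$ must already be known to be
free.  We replace the diagonal by the graph of a map of large degree,
and this makes a product metric sufficient.  No result of the papers
just cited is used in the proofs below.

\subsection{Definitions}
\label{subsec:defs}
Manifolds and maps are smooth, and homology has integer coefficients
unless we say otherwise.  A \emph{semimetric} is a smooth field of
positive semidefinite quadratic forms.  It defines areas and volumes by
the usual formulas.  A \emph{cycle} is a smooth singular $2$-cycle
$z=\sum n_j\sigma_j$ with $n_j\in\Z$, and its area is
$\area_g(z)=\sum\abs{n_j}\area(\sigma_j^*g)$.  A closed, oriented,
immersed surface, once triangulated, is a cycle of the same area.

\begin{definition}
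A semimetric is \emph{admissible} if every cycle of area less than $1$
is null-homologous.  A compact $4$-manifold is \emph{free} if it has
admissible semimetrics of arbitrarily small volume.
\end{definition}

Let $g$ be admissible, and let $g_0$ be a Riemannian metric.  For
$\delta>0$, the form $g+\delta g_0$ is an admissible Riemannian metric,
and its volume tends to $\vol(g)$ as $\delta\to0$.  So
Theorem~\ref{thm:main} amounts to the statement that $X$ is free.

\subsection{Idea of proof}
Let $A\subset X$ be a surface whose class is divisible by a large even
number $k$, and write $A\cdot A=2d$.  A tubular neighborhood of $A$
looks like the complement, in $A\times S^2$, of the graph of a map
$A\to S^2$ of degree $-d$.  Collapse $A$ to a sphere, and give the two
factors of $S^2\times S^2$ the areas $1$ and $1/k$.  The volume is
$1/k$, however large $d$ may be.  The rest of $X$ is sent to a $3$-ball
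bounded by the graph, and so has no volume.

A cycle $z$ of area less than $1$ can be pushed out of the ball.  It
then has a bidegree $(p,q)$, and $z\cdot A=dp+q$.  The bound on the
area forces $p=0$ and $\abs{q}<k$.  Since $k$ divides $z\cdot A$, we
get $z\cdot A=0$.

\section{Pulling back through a three-dimensional ball}
\label{sec:pull}

Let $B\subset\R^3$ be the open unit ball, and let
$\nu(x)=x/\abs{x}$ be the radial projection to $S^2$.  Fix a smooth
function $\chi\colon\R^3\to[0,1]$, equal to $1$ for $\abs{x}\le\frac12$
and to $0$ for $\abs{x}\ge\frac34$.  For $\abs{y}<\frac14$, put
\[
\tau_y(x)=x-\chi(x)\,y .
\]
The map $\tau_y$ sends $B$ to $B$, is the identity for
$\abs{x}\ge\frac34$, and vanishes only at $x=y$.  Thus $\nu\circ\tau_y$
is a projection to the sphere with center $y$.

Now let $X$ be a closed $4$-manifold, $V\subset X$ an open set, and
$u\colon V\to B$ a proper map.  Suppose we have maps
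$\Phi\colon X\setminus u^{-1}(0)\to Y$ and $\varphi\colon S^2\to Y$ to
a manifold $Y$, such that
\begin{equation}
\label{eq:radial}
\Phi=\varphi\circ\nu\circ u\quad\text{on }V\setminus u^{-1}(0).
\end{equation}
Moving the center gives maps
$\Phi_y\colon X\setminus u^{-1}(y)\to Y$, defined by
\[
\Phi_y=\varphi\circ\nu\circ\tau_y\circ u
\ \text{ on }V\setminus u^{-1}(y),
\qquad
\Phi_y=\Phi\ \text{ on }X\setminus V .
\]
They are smooth, since $\Phi_y=\Phi$ outside the compact subset
$\{\abs{u}\le\frac34\}$ of $V$.

\begin{lemma}
\label{lem:pull}
For each semimetric $h$ on $Y$, there is a semimetric $g$ on $X$ with
the following properties.
\begin{enumerate}
\item[(a)] On $X\setminus V$ we have $g=\Phi^*h$.  On $V$, the form $g$
is the pullback by $u$ of a semimetric on $B$.  In particular, $V$ has
zero volume.
\item[(b)] For each cycle $z$ in $X$ there is a $y$, with
$\abs{y}<\frac14$, such that $z$ misses $u^{-1}(y)$ and
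$\area_h(\Phi_y z)\le\area_g(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be a probability measure with a smooth density, compactly
supported in $\{\abs{y}<\frac14\}$.  We set
\[
g=\int\Phi_y^*h\;d\mu(y).
\]
Outside $\{\abs{u}\le\frac34\}$ this is $\Phi^*h$.  On $V$ it is
$u^*\gamma$, where
$\gamma=\int(\varphi\circ\nu\circ\tau_y)^*h\,d\mu(y)$.  We check that
$\gamma$ is finite and smooth on $B$.  For $\abs{x}>\frac14$, the
integrand is smooth in $(x,y)$.  For $\abs{x}<\frac12$, we have
$\tau_y(x)=x-y$, so $\gamma$ is the convolution of
$(\varphi\circ\nu)^*h$ with the density of $\mu$.  The coefficients of
$(\varphi\circ\nu)^*h$ are $O(\abs{x}^{-2})$, hence locally integrable
in $\R^3$, so the convolution is smooth.  This proves (a).

The set of $y$ for which $z$ meets $u^{-1}(y)$ is a $2$-dimensional
smooth image in $\R^3$, and so has measure zero.  The function
$\sqrt{\det M}$ is concave on positive semidefinite $2\times2$
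matrices, being the infimum of the linear functions $\frac12\tr(PM)$
over positive definite $P$ with $\det P=1$.  Apply Jensen's inequality
at each point of each simplex of $z$, and integrate.  This gives
\[
\int\area_h(\Phi_y z)\,d\mu(y)\le\area_g(z),
\]
and (b) follows.
\end{proof}

\section{Systolic freedom modulo torsion}
\label{sec:modtors}

In this section, $X$ is a closed, connected, oriented $4$-manifold, and
$k$ is a positive even integer.

\subsection{A single surface}

\begin{proposition}
\label{prop:one}
Let $A\subset X$ be a closed, connected, oriented, embedded surface
with $[A]\in kH_2(X)$, and let $N$ be an open tubular neighborhood of
$A$.  There is a semimetric $g$ on $X$, supported in $N$ and of volume
$1/k$, such that $z\cdot A=0$ for every cycle $z$ with
$\area_g(z)<1$.
\end{proposition}

\begin{proof}
\emph{The map.}  Since $k$ is even, $A\cdot A=2d$ for an integer $d$.
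Choose a map $f\colon S^2\to S^2$ of degree $d$.  Let $c\colon A\to S^2$
be a map of degree one, which takes an open disk diffeomorphically to
the complement of a point, and the rest of $A$ to that point.  The
plane bundle $(f\circ c)^*TS^2$ has Euler number $2d$, so it is
isomorphic, as an oriented bundle, to the normal bundle of $A$.  We may
therefore write
\[
N=\{(a,\xi): a\in A,\ \xi\in T_{f(c(a))}S^2\}.
\]
Lengths $\abs{\xi}$ and the exponential map will refer to the unit
sphere.

Choose a smooth function $\rho$ on $[0,\infty)$ with $\rho(t)=t$ near
$0$, with $\rho'>0$ on $[0,1)$, and with $\rho=\pi$ on $[1,\infty)$.
On $\{\abs{\xi}<2\}\subset N$, define a map to $Y=S^2\times S^2$ by
\[
\Phi(a,\xi)=\Bigl(c(a),\
\exp_{f(c(a))}\bigl(\rho(\abs{\xi})\,\xi/\abs{\xi}\bigr)\Bigr).
\]
For $\abs{\xi}\ge1$, we have $\Phi(a,\xi)=\varphi(c(a))$, where
$\varphi(w)=(w,-f(w))$.

Next, choose a smooth function $\lambda$ on $[1,\infty)$ which
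decreases strictly from $1$ to $0$ on $[1,2]$, and vanishes on
$[2,\infty)$.  Let $V=X\setminus\{\abs{\xi}\le1\}$.  Define
$u\colon V\to B$ by
\[
u(a,\xi)=\lambda(\abs{\xi})\,c(a)\ \text{ on }V\cap N,
\qquad u=0\ \text{ on }X\setminus N .
\]
Then $u$ is proper, $X\setminus u^{-1}(0)=\{\abs{\xi}<2\}$, and
\eqref{eq:radial} holds.

\smallskip
\emph{The metric.}  Let $h$ be the product of round metrics on
$S^2\times S^2$, of area $1$ on the first factor and $1/k$ on the
second.  Let $g$ be given by Lemma~\ref{lem:pull}.  By (a), $g$
vanishes outside $\{\abs{\xi}\le2\}$, because $u$ is constant there.
Also by (a), $\vol(g)$ is the volume of $\Phi^*h$ on
$\{\abs{\xi}\le1\}$.  The map $\Phi$ covers $c$, and takes each open
unit disk in a fiber diffeomorphically to the second sphere minus a
point.  By Fubini's theorem, $\vol(g)=1\cdot\frac1k$.

\smallskip
\emph{The estimate.}  Let $z$ be a cycle with $\area_g(z)<1$, and take
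$y$ as in (b).  Write
\[
[\Phi_y z]=p\,[S^2\times *]+q\,[*\times S^2],\qquad p,q\in\Z .
\]
Integrating the area forms of the two factors over $\Phi_y z$, we find
that $\abs{p}$ and $\abs{q}/k$ are both at most
$\area_h(\Phi_y z)<1$.  Hence $p=0$ and $\abs{q}<k$.

Let $\Gamma\subset S^2\times S^2$ be the graph of $f$.  Its class is
$[S^2\times *]+d\,[*\times S^2]$.  On $V$, the map $\Phi_y$ takes
values in the graph of $-f$, which is disjoint from $\Gamma$.
Elsewhere $\Phi_y=\Phi$.  Therefore $\Phi_y^{-1}(\Gamma)=A$.  Along
$A$, the differential of $\Phi$ takes each normal plane of $A$ to a
tangent plane of the second factor, by an isomorphism preserving
orientation.  So $\Phi_y$ pulls back the Thom class of $\Gamma$ to that
of $A$, and
\[
z\cdot A=(\Phi_y z)\cdot\Gamma=dp+q=q .
\]
But $k$ divides $z\cdot A$, while $\abs{q}<k$.  Thus $z\cdot A=0$.
\end{proof}

\begin{example}
Take $X=\CP^2$, and let $A$ be a smooth curve of even degree $k$.  The
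proposition gives an admissible semimetric of volume $1/k$.  So $\CP^2$
is free.
\end{example}

\begin{remark}
The estimate uses in an essential way that $z$ has integer
coefficients.  This is unavoidable, in view of Gromov's stable systolic
inequality for $\CP^2$ (see \cite[Theorem~2.6]{KS1}).  The argument
gives no information on cycles modulo~$2$.
\end{remark}

\subsection{Several surfaces}

\begin{theorem}
\label{thm:modtors}
There is a semimetric on $X$ of volume $b_2(X)/k$, for which every
cycle of area less than $1$ represents a torsion class.
\end{theorem}

\begin{proof}
The intersection form on $H_2(X;\Q)$ is symmetric and non-degenerate.
Let $\alpha_1,\dots,\alpha_b\in H_2(X)$ be integer classes which form
an orthogonal basis for it.  By Lemma~\ref{lem:tubes}, the classes
$k\alpha_i$ are represented by pairwise disjoint, connected, embedded
surfaces $A_i$.  Apply Proposition~\ref{prop:one} in pairwise disjoint
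tubular neighborhoods of the $A_i$, and let $g=\sum g_i$ be the sum of
the resulting semimetrics.  Their supports are disjoint, so
$\vol(g)=b/k$.  If $\area_g(z)<1$, then $\area_{g_i}(z)<1$ for all $i$.
Hence $z\cdot\alpha_i=0$ for all $i$, and $[z]=0$ in $H_2(X;\Q)$.
\end{proof}

\section{Surgery and torsion}
\label{sec:torsion}

\subsection{Surgery along a curve}
Let $X$ be a closed, connected, oriented $4$-manifold, and let
$C\subset X$ be an embedded circle.  By orientability, $C$ has a
tubular neighborhood $S^1\times\R^3$, with $C=S^1\times0$.  Surgery
along $C$ produces the closed, connected, orientable manifold
\[
Y=(X\setminus C)\cup(\R^2\times S^2),
\]
in which $(\theta,rw)\in S^1\times\R^3$ is identified with
$(r\theta,w)\in\R^2\times S^2$, for $\theta\in S^1$, $w\in S^2$ and
$r>0$.  Thus $X\setminus C=Y\setminus S$, where $S=0\times S^2$.

\begin{lemma}
\label{lem:surgery}
If $Y$ is free, then $X$ is free.
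\end{lemma}

\begin{proof}
Choose a smooth function $\beta$ on $[0,\infty)$ with $\beta=0$ on
$[0,1]$, with $\beta'>0$ on $(1,\infty)$, and with $\beta(r)=r$ for
$r\ge2$.  Define $\Phi\colon X\setminus C\to Y$ by
$\Phi(\theta,rw)=(\beta(r)\theta,w)$ in the tubular neighborhood, and
as the inclusion elsewhere.  Deforming $\beta(r)$ linearly to $r$ shows
that $\Phi$ is homotopic to the inclusion $X\setminus C\subset Y$.

Let $V=S^1\times B$, and let $u\colon V\to B$ be the projection.  Then
\eqref{eq:radial} holds with $\varphi(w)=(0,w)$.  Given an admissible
semimetric $h$ on $Y$, let $g$ be as in Lemma~\ref{lem:pull}.  Since
$\Phi$ maps $X\setminus\overline V$ diffeomorphically onto
$Y\setminus S$, we have $\vol(g)=\vol(h)$.  It remains to show that $g$
is admissible.

Let $\area_g(z)<1$, and take $y$ as in Lemma~\ref{lem:pull}(b).  Then
$\Phi_y z$ bounds in $Y$.  We have $\Phi_y=\Phi\circ T_y$, where
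$T_y\colon X\to X$ sends $(\theta,x)\in V$ to $(\theta,\tau_y(x))$ and
fixes all other points.  The maps $T_{sy}$, $0\le s\le1$, join $T_y$ to
the identity.  So $z'=T_y z$ is a cycle in $X\setminus C$ which is
homologous to $z$ in $X$.  Since $\Phi z'$ bounds in $Y$, so does $z'$.
Now
\[
H_3(Y,Y\setminus S)\cong H_1(S)=0,
\]
so $H_2(Y\setminus S)\to H_2(Y)$ is injective.  Hence $z'$ bounds in
$Y\setminus S=X\setminus C$, and $z$ bounds in $X$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \S\ref{subsec:defs}, we have to show that $X$ is free.  We may treat
each component separately.  If $X$ has a boundary, then $X$ is a
retract of its double, and an admissible semimetric on the double
restricts to an admissible one on $X$.  So we may assume that $X$ is
closed and connected.  We use induction on the least number $m$ of
generators of $H_1(X)$.

If $m=0$, then $H_2(X)\cong H^2(X)\cong\Hom(H_2(X),\Z)$ has no torsion.
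Letting $k\to\infty$ in Theorem~\ref{thm:modtors} shows that $X$ is
free.

If $m>0$, represent one of $m$ generators by an embedded circle $C$,
and let $Y$ be the result of surgery along $C$.  By general position,
the group $H_1(X)\cong H_1(X\setminus C)$ maps onto $H_1(Y)$.  The
class of $C$ goes to zero, since the parallel circle $S^1\times w$
bounds a disk in $\R^2\times w$.  Thus $H_1(Y)$ is generated by $m-1$
elements.  By induction $Y$ is free, and by Lemma~\ref{lem:surgery} so
is $X$.
\end{proof}

\appendix
\section{Disjoint surfaces}
\label{sec:tubes}

The following fact is standard in the topology of $4$-manifolds (see
\cite{GS} for the techniques).  We include the proof for completeness.

\begin{lemma}
\label{lem:tubes}
Let $X$ be a closed, connected, oriented $4$-manifold.  Finitely many
non-zero classes in $H_2(X)$, with pairwise zero intersection numbers,
can be represented by pairwise disjoint, closed, connected, oriented,
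embedded surfaces.
\end{lemma}

\begin{proof}
The Poincar\'e dual of each class is the Euler class of an oriented
plane bundle, and the zero set of a generic section is an embedded
surface representing the class.  Join its components by thin tubes,
respecting orientations.  This gives connected representatives $A_i$,
which we put in general position.

Suppose $A_i$ meets $A_j$, where $i\ne j$.  Since $A_i\cdot A_j=0$, two
of their intersection points have opposite signs.  Join these by an
embedded arc in $A_j$ which avoids all other intersection points.  Take
a thin normal disk bundle of $A_j$ whose fibers over the two points lie
in $A_i$.  Remove these two disks from $A_i$, insert the circle bundle
over the arc, and round the corners.  The new surface is connected and
embedded.  It is oriented, because the signs are opposite.  It is
homologous to $A_i$, because the two differ by the boundary of the disk
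bundle over the arc.  The total number of intersection points has
dropped by two, and we repeat until none is left.
\end{proof}

\end{document}
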